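\documentclass[a4paper,11pt]{article}
\usepackage{jinstpub}
\usepackage{amsthm}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}

\title{Separating inter-pixel cross-talk from two-photon interference in SPAD arrays using the pixel dead time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In arrays of single-photon avalanche diodes, cross-talk and Hanbury Brown--Twiss (HBT) interference produce overlapping coincidence peaks. They are currently separated by delaying or displacing one beam, or by subtracting a calibrated background. In this work, we prove that for stationary light with a short correlation time they can be separated in a single run, with no delay, no reference source and no knowledge of the strength, range or peak shape of the cross-talk. The method compares the rates of first avalanches while different pixels are dead. Its cross-talk bias decreases exponentially with a guard time chosen in the analysis, and it attains the Cram\'er--Rao bound in a two-pixel reference model. Without dead time, cross-talk can reproduce thermal photon statistics exactly, to all orders. For the published LinoSPAD2 HBT peak, a rate of 5 MHz per pixel and an assumed dead time of 50 ns, we calculate that a few minutes suffice for a $5\sigma$ detection under a cross-talk peak 6.5 times larger. The work is theoretical.}

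\keywords{Intensity interferometry, Photon detectors for visible photons, Timing detectors, Analysis and statistical methods}

\begin{document}
\maketitle

\section{Introduction}

Arrays of single-photon avalanche diodes (SPADs) timestamp photons in hundreds of channels with a precision of tens of picoseconds \cite{milanese}. They are used to measure photon correlations in microscopy \cite{lubin,elmalem}, in studies of entangled light \cite{unter,eckmann}, and in spectrally multiplexed Hanbury Brown--Twiss (HBT) interferometry \cite{k3}. All these applications are affected by cross-talk, in which light emitted by one avalanche fires another pixel \cite{rech}.

Kulkov et al.\ \cite{k1} compared the two effects in the LinoSPAD2 detector. They found a cross-talk probability of 0.22\% between neighbouring pixels and a tail extending over 20 pixels. They told the peaks apart with a fiber delay and showed that cross-talk grows about linearly with intensity and the HBT signal about quadratically. A later study found stronger long-range cross-talk in a sensor with microlenses \cite{k2}.

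The existing remedies are of two kinds. The first moves the signal away from the cross-talk, either in time \cite{unter,k1,k2,k3} or across the sensor, by more than 200 pixels in a recent experiment \cite{arens}. This requires two separate optical paths. The second subtracts a cross-talk map obtained with uncorrelated light \cite{boiko,lubin,elmalem} or in a geometry where true pairs land far apart \cite{eckmann}. This requires the map to remain valid under the conditions of the measurement.

Our method rests on two facts: cross-talk never produces the first avalanche after a quiet period, and every avalanche switches its own pixel off for a while. Consider pixels $a$ and $b$ with photon rates $\lambda_a$ and $\lambda_b$, which include true pairs at a rate $H$. While $b$ is dead, $a$ fires at the rate $\lambda_a$, and conversely. While both are ready, the first avalanche arrives at the rate $\lambda_a+\lambda_b-H$, since a pair counts only once. These three rates determine $H$, and none of them contains cross-talk.

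The ingredients have precedents. The immunity of the zero-count probability to cross-talk is used to calibrate silicon photomultipliers \cite{afek}. Dead time has been used to infer three-photon correlations \cite{ann}. Closest in spirit is work in neuroscience, where history dependence and refractory periods distinguish a direct connection from a common input \cite{nykamp,lepperod}. We know of no earlier use of dead time to separate cross-talk from photon correlations.

In this work, we turn the argument above into an estimator with a proven error bound. The bound covers any number of pixels, cross-talk cascades of any order, timing jitter and afterpulsing. We then determine the statistical cost of working without a calibration and show that it cannot be avoided. We report no measurements or simulations.

\section{Measurement setup}

\subsection{The light and the detector}

A \emph{primary} is a photon or dark event that would start an avalanche in a fully armed pixel. Let $\lambda_i$ be the rate of primaries in pixel $i$. The quantity of interest is the rate of excess coincidences in an ideal detector,
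\begin{equation}
H_{ab}=\lambda_a\lambda_b\int\big[g^{(2)}_{ab}(\tau)-1\big]\,d\tau=\lambda_a\lambda_b A,
\end{equation}
where $A$ is the area of the normalized HBT peak. We divide time into slots of length $w$ and make four assumptions.

\begin{enumerate}
\item[(A1)] The primaries are stationary. For every $t$, those up to $t$ are independent of those after $t+w$.
\item[(A2)] The avalanches and timestamps up to $t$ are determined by the primaries up to $t$ and by detector noise that is independent of the primaries. After offset correction, every avalanche is stamped with a latency in $[0,w]$. There are no other stamps.
\item[(A3)] After an avalanche, a pixel is \emph{blind} for at least a time $\tau_D$. We call it \emph{ready} once it has had no avalanche for a time $\tau_R\ge\tau_D$.
\item[(A4)] There is a time $\tau_X\ge w$ with the following property. Suppose that no avalanche occurred in $(t-\tau_X,t]$, the pixels of a set $S$ are ready, and all others remain blind until $t+w$. Then the slot $(t,t+w]$ contains an avalanche if and only if it contains a primary in $S$. Given the past and the primaries, the probability that it contains no stamp is a fixed function, for each $S$, of the primaries in that slot, timed from $t$.
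\end{enumerate}

Assumption (A4) says that cross-talk ends within $\tau_X$, and that recharge and afterpulsing end within $\tau_R$. Within these times the detector response is arbitrary. Cross-talk may be strong, asymmetric, long-ranged or nonlinear. Only upper bounds for $w$, $\tau_X$ and $\tau_R$ and a lower bound for $\tau_D$ are needed.

\subsection{Timestamp selection}

Choose an integer $n\ge1$ such that the guard time $\tau_G=\tau_X+(n+1)w$ is less than $\tau_D-2w$. The slot $(t,t+w]$ is an \emph{$S$-slot} if
\begin{enumerate}
\item[(i)] no pixel has a stamp in $(t-\tau_G,t]$;
\item[(ii)] no pixel in $S$ has a stamp in $(t-\tau_G-\tau_R,t]$;
\item[(iii)] every pixel outside $S$ has a stamp in $(t+2w-\tau_D,t]$.
\end{enumerate}
These conditions involve only earlier stamps, and a slot meets them for at most one $S$. Let $M_S$ be the number of $S$-slots in a run of duration $T$, and let $K_S$ of them contain at least one stamp. With $Q$ denoting all pixels other than $a$ and $b$, the estimator is
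\begin{equation}
\hat\Lambda_S=-\frac1w\ln\Big(1-\frac{K_S}{M_S}\Big),\qquad
\hat h=\hat\Lambda_{Q\cup\{a\}}+\hat\Lambda_{Q\cup\{b\}}-\hat\Lambda_{Q\cup\{a,b\}}-\hat\Lambda_Q .
\label{eq:est}
\end{equation}
For a two-pixel detector, $Q$ is empty and the last term is zero.

\subsection{Theoretical model for empty intervals}

We will show that $\hat\Lambda_S$ measures
\begin{equation}
\Lambda_S=-\lim_{L\to\infty}\frac1L\ln\Pr\{\text{no primary in $S$ during }(0,L]\},
\label{eq:void}
\end{equation}
which depends on the primaries alone. We write $h$ for the combination in Eq.~\eqref{eq:est} formed from the $\Lambda_S$. The difficulty is that conditioning on a quiet period can carry correlations further than $w$. The lemma below controls this effect.

Fix $S$. Let $B_k=1$ if the slot $((k-1)w,kw]$ contains a primary in $S$, and $B_k=0$ otherwise. Put $V_k=1-B_k$, $m_0=1$ and $m_j=\langle B_1\cdots B_j\rangle$. Let $R\ge4$ be such that, for all $S$,
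\begin{equation}
\sum_{j\ge1}m_jR^j\le\tfrac12,\qquad\text{and put}\quad\delta=14R^{-n}.
\label{eq:R}
\end{equation}
Such an $R$ exists when the mean number of primaries per slot, $\epsilon=w\sum_i\lambda_i$, is small.

\emph{Arbitrary light.} The variables $B_1,B_3,\dots$ are independent, so $m_j\le\epsilon^{\lceil j/2\rceil}$. For $\epsilon\le1/64$ we may take $R=1/(2\sqrt\epsilon)$, since the sum is then at most $(1+1/R)/3$.

\emph{Thermal light.} By this we mean one field mode per pixel, with jointly circular Gaussian fields whose covariances vanish beyond a delay $w$, plus independent Poisson dark counts. The number $m_j$ is at most the mean product of the counts in slots $1,\dots,j$. By the Gaussian moment theorem, the normalized joint intensity of one primary in each slot is the permanent of a tridiagonal matrix with entries of modulus at most one. It is bounded by $f_j$, where $f_1=1$, $f_2=2$ and $f_j=f_{j-1}+f_{j-2}\le(5/3)^j$. Hence $m_j\le(5\epsilon/3)^j$, and for $\epsilon\le1/20$ we may take $R=1/(5\epsilon)$.

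\begin{lemma}
The limit \eqref{eq:void} exists. Let $F$, with $|F|\le1$, be a function of the detector noise and of the primaries up to time $0$. Let $U_k\in[0,1]$ be a fixed function of the primaries in slot $k$, timed from its start. Then $y_k=\langle FV_1\cdots V_kU_{k+1}\rangle$ satisfies
\begin{equation}
\big|y_{n+1}-e^{-\Lambda_Sw}y_n\big|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
We use the inclusion--exclusion expansion that is standard for one-dependent sequences \cite{bdf}. Substituting $V=1-B$ repeatedly from the right gives
\[
V_1\cdots V_k=\sum_{j=0}^{k-1}(-1)^j\,V_1\cdots V_{k-1-j}\;B_{k-j+1}\cdots B_k+(-1)^kB_1\cdots B_k .
\]
Multiply by $FU_{k+1}$ and average. Slot $k-j$ is absent from the $j$th term, so that term factorizes by (A1). With $x_k=\langle FV_1\cdots V_k\rangle$ and $c_j=\langle B_1\cdots B_jU_{j+1}\rangle$,
\[
y_k=\sum_{j=0}^{k-1}(-1)^jc_j\,x_{k-1-j}+e_k,\qquad 0\le c_j\le m_j,\quad|e_k|\le m_k .
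\]
Taking $U=1$ gives the same relation for $x_k$, with $m_j$ in place of $c_j$ and remainder $e'_k=(-1)^k\langle FB_1\cdots B_k\rangle$. Let $x(z)$, $y(z)$, $e(z)$ and $e'(z)$ be the generating functions of these sequences. Put $m(z)=\sum_jm_j(-z)^j$, $c(z)=\sum_jc_j(-z)^j$ and $D(z)=1-zm(z)$. Then
\[
x(z)=\frac{e'(z)}{D(z)},\qquad y(z)=\frac{z\,c(z)\,e'(z)}{D(z)}+e(z).
\]

On the circle $|z|=R$, Eq.~\eqref{eq:R} gives $|D-(1-z)|\le R/2<R-1$. Thus $|D|\ge R/2-1\ge R/4$ there. By Rouch\'e's theorem, $D$ has exactly one zero $z_0$ inside the circle. It is simple, and it is real because $D$ has real coefficients.

For $F=1$ we have $e'=m$ and $m(z_0)=1/z_0\ne0$. Therefore $x_k=Cz_0^{-k}+O(R^{-k})$ with $C\neq0$. These $x_k$ are the probabilities in Eq.~\eqref{eq:void}, so $z_0\ge1$, the limit exists, and $z_0=e^{\Lambda_Sw}$.

For general $F$, the function $(1-z/z_0)\,y(z)$ is analytic in the disc and continuous up to its boundary. On the boundary $|c|,|e|,|e'|\le3/2$, so its modulus is at most $(1+R)(9+3/2)<14R$. Cauchy's estimate for its coefficient of $z^{n+1}$ proves the claim.
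\end{proof}

\section{Results and discussion}

\subsection{Cross-talk removal}

\begin{result}\label{r1}
Assume (A1)--(A4) and Eq.~\eqref{eq:R}. For each $S$, list the successive $S$-slots, writing 1 for a slot with a stamp and 0 otherwise. These lists can be coupled to mutually independent sequences of independent Bernoulli trials with success probabilities $q_S=1-e^{-\Lambda_Sw}$, so that for each $S$ the mean number of disagreements is at most $\delta T/w$.
\end{result}

Neither $q_S$ nor $\delta$ depends on the cross-talk. For thermal light, $\delta=14(5\epsilon)^n$.

\begin{proof}
Choose the time origin so that the slot under study is slot $n+2$. Let $Z$ indicate that it is an $S$-slot and $Y$ that it contains a stamp. Let $E$ be the event that no avalanche occurs in $(-\tau_X,0]$ and that the stamps up to time 0 satisfy (i)--(iii).

By (A2), $Z=1$ exactly when $E$ holds and slots $1,\dots,n+1$ contain no stamp. On $E$, all earlier avalanches have been stamped by time 0, and the pixels in $S$ are ready. By (iii) and (A3), the other pixels remain blind through slot $n+2$. Assumption (A4) therefore applies to each slot in turn until the first avalanche.

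Take $k=n$ or $n+1$. On $E$, slots $1,\dots,k+1$ contain no stamp exactly when slots $1,\dots,k$ contain no primary in $S$ and slot $k+1$ contains no stamp. Given the primaries and the history up to time 0, this has probability $V_1\cdots V_kU_{k+1}$, where $U$ is the function in (A4).

Let $\Phi$, with $|\Phi|\le1$, be any function of the stamps preceding slot $n+2$. When $Z=1$, it equals its value $\Phi_0$ on the stamps up to time 0. With $F=\Phi_0\mathbf 1_E$ in the lemma, we have $\langle\Phi Z\rangle=y_n$ and $\langle\Phi Z(1-Y)\rangle=y_{n+1}$. Hence $|\langle\Phi Z(Y-q_S)\rangle|\le\delta$. Let $P$ be the probability of $Y=1$ given the preceding stamps. Choosing $\Phi=\operatorname{sign}(P-q_S)$ gives
\[
\langle Z\,|P-q_S|\rangle\le\delta .
\]

Using independent random numbers, we can alter $Y$ in each $S$-slot, with conditional probability $|P-q_S|$, so that its success probability given the past becomes exactly $q_S$. The set $S$ of each slot is fixed by the past. The altered outcomes, continued by fresh trials after the run, thus form independent Bernoulli sequences. Summing the last inequality over the $T/w$ slots completes the proof.
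\end{proof}

Suppose that the fraction of $S$-slots converges in probability to $\pi_S>0$ for the sets in Eq.~\eqref{eq:est}, and put $T_S=\pi_ST$. By the central limit theorem for randomly stopped sums, the estimator formed from the Bernoulli sequences is asymptotically normal about $h$, with variance
\begin{equation}
\sigma_h^2=\sum_S\frac{e^{\Lambda_Sw}-1}{wT_S}\simeq\sum_S\frac{\Lambda_S}{T_S}.
\label{eq:var}
\end{equation}
To leading order, the disagreements shift the actual estimator by at most $(\delta/w)\sum_S\pi_S^{-1}$ on average. Cross-talk can change the exposures $T_S$, but these are measured.

\subsection{HBT measurement}

We next relate $h$ to the usual HBT peak. For thermal light, let $G(\nu)$ be the cross-spectral matrix of the fields, normalized so that $\int G_{ii}\,d\nu$ is the photon rate in pixel $i$. Let $\eta=\sup_\nu\operatorname{tr}G(\nu)$ be the peak number of detected photons per temporal mode. The covariances vanish beyond $w$, so $\eta\le2\epsilon$.

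\begin{result}\label{r2}
(a) For independent Poisson streams of single photons and of photon pairs, $h=H_{ab}$.

(b) For thermal light with $\epsilon\le1/20$,
\begin{equation}
|h-H_{ab}|\le2\eta\int G_{aa}G_{bb}\,d\nu .
\end{equation}
If $a$ and $b$ see the same spatial mode, the right-hand side equals $2\eta H_{ab}$.

(c) For any light obeying (A1) with $\epsilon\le1/64$ and $g^{(2)},g^{(3)}\le\Gamma$, we have $h=H_{ab}+O(\Gamma\epsilon^3/w)$ with an absolute constant. This includes antibunching dips.
\end{result}

\begin{proof}
(a) Here $\Lambda_S$ is the rate of singles and pairs with at least one member in $S$. In $h$, everything cancels except the pairs shared between $a$ and $b$.

(b) The probability of no photon in a time $L$ is $1/\det(1+\mathcal K_L)$, where $\mathcal K_L$ is the field covariance operator on $S\times(0,L]$ \cite{macchi}. Expand the logarithm in traces. Each $L^{-1}\operatorname{tr}\mathcal K_L^k$ tends to $\int\operatorname{tr}G_{SS}^k\,d\nu$ and is at most $\eta^{k-1}\sum_i\lambda_i$. With dark count rates $d_i$, this gives the Szeg\H{o}--Kac formula \cite{kac}
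\[
\Lambda_S=\sum_{i\in S}d_i+\int\ln\det\big(1+G_{SS}\big)\,d\nu .
\]
For $i,j\in\{a,b\}$ define the Schur complement $\tilde G_{ij}=G_{ij}-G_{iQ}(1+G_{QQ})^{-1}G_{Qj}$. It is positive semidefinite, and $\tilde G_{ii}\le G_{ii}$. The dark counts and the factor $\det(1+G_{QQ})$ cancel in $h$, leaving
\[
h=\int\ln\Big[1+\frac{|\tilde G_{ab}|^2}{\det(1+\tilde G)}\Big]d\nu
=-\int\ln\Big[1-\frac{|\tilde G_{ab}|^2}{(1+\tilde G_{aa})(1+\tilde G_{bb})}\Big]d\nu .
\]
These two forms place the integrand between $(1-G_{aa}-G_{bb})|\tilde G_{ab}|^2$ and $|\tilde G_{ab}|^2$. From $|G_{ik}|^2\le G_{ii}G_{kk}$ we get $|\tilde G_{ab}-G_{ab}|\le\sqrt{G_{aa}G_{bb}}\operatorname{tr}G_{QQ}$. Both $|\tilde G_{ab}|$ and $|G_{ab}|$ are at most $\sqrt{G_{aa}G_{bb}}$. The integrand therefore differs from $|G_{ab}|^2$ by at most
\[
(G_{aa}+G_{bb}+2\operatorname{tr}G_{QQ})\,G_{aa}G_{bb}\le2\eta\,G_{aa}G_{bb}.
\]
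Finally, $H_{ab}=\int|G_{ab}|^2d\nu$ by the Siegert relation and Parseval's theorem.

(c) We have $D(0)>0>D(2)$, so $z_0<2$. Also $m_2\le\Gamma\epsilon^2$ and $m_j\le\Gamma\epsilon^{3+\lfloor(j-3)/2\rfloor}$ for $j\ge3$. The equation $1/z_0=m(z_0)$ first gives $z_0=1+O(\epsilon)$ and, on iteration,
\[
\Lambda_Sw=m_1+\tfrac32m_1^2-m_2+O(\Gamma\epsilon^3).
\]
Let $N_k$ count the primaries in $S$ in slot $k$. To the same accuracy, the Bonferroni inequalities give $m_1=\langle N_1\rangle-\frac12\langle N_1(N_1-1)\rangle$ and $m_2=\langle N_1N_2\rangle$. Thus
\[
\Lambda_Sw=\langle N_1\rangle-\tfrac12\big[\langle N_1(N_1-1)\rangle-\langle N_1\rangle^2\big]-\big[\langle N_1N_2\rangle-\langle N_1\rangle^2\big]+O(\Gamma\epsilon^3).
\]
The brackets are integrals over $|\tau|\le w$ of the even function $\sum_{i,j\in S}\lambda_i\lambda_j(g^{(2)}_{ij}-1)$, with weights $w-|\tau|$ and $|\tau|/2$ respectively. Hence
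\[
\Lambda_S=\sum_{i\in S}\lambda_i-\tfrac12\sum_{i,j\in S}H_{ij}+O(\Gamma\epsilon^3/w),
\]
and of these sums only $H_{ab}$ survives in $h$.
\end{proof}

\subsection{Joint cross-talk and HBT measurement}

To assess the statistical efficiency, consider a two-pixel reference model. Poisson singles arrive at rates $\lambda_a-h$ and $\lambda_b-h$, and simultaneous pairs at a rate $h$. A single photon that fires $a$ also fires a ready $b$ at once with probability $p_{ab}$, and $p_{ba}$ is defined likewise. The dead time is exactly $\tau_D=\tau_R$ and is non-paralyzable. While both pixels are ready, events in $a$ alone, in $b$ alone and in both occur at the rates
\begin{equation}
\begin{gathered}
\alpha=(\lambda_a-h)(1-p_{ab}),\qquad\beta=(\lambda_b-h)(1-p_{ba}),\\
\gamma=p_{ab}\lambda_a+p_{ba}\lambda_b+(1-p_{ab}-p_{ba})h .
\end{gathered}
\label{eq:rates}
\end{equation}
While only $a$ or only $b$ is ready, the rate is $\lambda_a$ or $\lambda_b$. These five rates are observable, and they determine the signal and both directions of the cross-talk:
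\begin{equation}
h=\lambda_a+\lambda_b-\alpha-\beta-\gamma,\qquad p_{ab}=1-\frac{\alpha}{\lambda_a-h},\qquad p_{ba}=1-\frac{\beta}{\lambda_b-h}.
\label{eq:inv}
\end{equation}

\begin{result}\label{r3}
Let $T_a$, $T_b$ and $T_{ab}$ be the mean times during which only $a$, only $b$, or both are ready. With all five parameters unknown, every unbiased estimator of $h$ has, at interior parameter values, a variance of at least
\begin{equation}
\frac{\lambda_a}{T_a}+\frac{\lambda_b}{T_b}+\frac{\lambda_a+\lambda_b-h}{T_{ab}} .
\label{eq:cr}
\end{equation}
The estimator \eqref{eq:est} with $w,\tau_G\to0$ attains this bound asymptotically.
\end{result}

\begin{proof}
Use the five observable rates $\theta_l$ as parameters. The log-likelihood of the complete record is $\sum_l(k_l\ln\theta_l-\theta_lt_l)$, where $k_l$ counts the events of type $l$ and $t_l$ is the time during which they could occur. Since $\langle k_l\rangle=\theta_l\langle t_l\rangle$, the Fisher matrix is diagonal with entries $\langle t_l\rangle/\theta_l$. The Cram\'er--Rao inequality for the linear function $h$ in Eq.~\eqref{eq:inv} gives Eq.~\eqref{eq:cr}.

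As $w,\tau_G\to0$, the estimator becomes the same linear function of the ratios $k_l/t_l$. The fractions $t_l/T$ converge, because the process restarts whenever both pixels become ready. Measured in their own exposure times, the five counts are independent Poisson processes. The asymptotic variance is therefore Eq.~\eqref{eq:cr}.
\end{proof}

For identical pixels, the stationary state is explicit. Let $\pi$ be the probability that both are ready, and call the time since a pixel's avalanche its age. The age density is $\alpha\pi$ when one given pixel is blind, $\alpha\lambda\pi$ when both are blind with different ages, and $\gamma\pi$ when they have a common age. These constant densities balance all flows. For example, a state with one blind pixel loses $\lambda\cdot\alpha\pi$ to new avalanches and regains $\alpha\lambda\pi$ from recoveries. Normalization gives
\begin{equation}
\pi^{-1}=1+(2\alpha+\gamma)\tau_D+\alpha\lambda\tau_D^2,\qquad T_{ab}=\pi T,\qquad T_a=T_b=\alpha\tau_D\pi T .
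\end{equation}
For $p\ll1$ and $h\ll\lambda$, Eq.~\eqref{eq:cr} then becomes
\begin{equation}
\sigma_h^2\simeq\frac{2(1+\lambda\tau_D)^3}{\tau_DT}.
\label{eq:simple}
\end{equation}

The same solution corrects the rule that cross-talk is linear in intensity \cite{k1,lubin}. For uncorrelated light, the coincidence rate is $C=2p\lambda\pi$ and the count rate per pixel is $r=(\alpha+\gamma+\alpha\lambda\tau_D)\pi$. Hence
\begin{equation}
\frac{C}{2r}=\frac{p}{1+p+(1-p)\lambda\tau_D},\qquad C\simeq2pr-2p\tau_Dr^2 ,
\end{equation}
where the second form holds for $p,\lambda\tau_D\ll1$. The HBT signal is $Ar^2$. An intensity scan or a low-rate calibration that ignores dead time thus shifts $A$ by $-2p\tau_D$, however faint the light.

For $p=0.22\%$ and $\tau_D=50$ ns the shift is $-220$ ps. This exceeds the entire HBT peak of Ref.~\cite{k1}, whose 36\% contrast and 150 ps rms width give $A\simeq135$ ps. For the more distant pixel pair used there, $p\sim10^{-6}$ and the shift is negligible. Equation~\eqref{eq:rates} shows how to repair a scan: counting only while both pixels are ready makes the cross-talk term linear in this model.

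\subsection{A detector without dead time}

Equation~\eqref{eq:simple} diverges as $\tau_D\to0$. One might hope that, for thermal light, the peak shape or higher-order correlations could replace the dead time. The following example shows that in general they cannot. It builds on the population model of thermal photodetection \cite{shepherd}.

\begin{result}\label{r4}
Let single-mode thermal light with total rate $\lambda$ and field correlation $e^{-\kappa|\tau|/2}$ be shared among ideal pixels in fractions $\phi_i$. Define $u,\mu>0$ by $\mu-u=\kappa$ and $u\mu=\kappa\lambda$. Alternatively, let Poisson light of rate $u$ be shared in the same fractions among pixels with no dead time. Let each avalanche there glow for an exponential time of mean $1/\mu$, during which it fires each pixel $i$, its own included, at the rate $u\phi_i$. The two stationary timestamp records have identical probability laws.
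\end{result}

\begin{proof}
In both cases the pixel labels are independent draws from the $\phi_i$, so it suffices to compare the times. The law of a point process $\{t_k\}$ is determined by $\langle\prod_k[1-s(t_k)]\rangle$ for continuous $s\in[0,1]$ of compact support.

The thermal intensity $I$ is a diffusion with generator $\kappa(\lambda-I)\partial_I+\kappa\lambda I\partial_I^2$. Its Feynman--Kac equation is solved by the exponential of an affine function of $I$, which gives
\[
\big\langle e^{-\int sI\,dt}\big\rangle=e^{-\kappa\lambda\int\psi\,dt},\qquad\psi'=\kappa\psi+\kappa\lambda\psi^2-s,\qquad\psi=0\text{ at late times}.
\]

In the second experiment, consider first the times at which glows end. Let $1-v(t)$ be the mean of the product over these times for a cascade started at $t$. Conditioning on its first step gives $v'=(\mu-u)v+uv^2-\mu s$, so $v=\mu\psi$. Cascades start as a Poisson process, so the full functional is $e^{-u\int v\,dt}=e^{-\kappa\lambda\int\psi\,dt}$. The end times therefore have the thermal law.

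The number $k$ of glowing avalanches is a stationary birth--death chain, with rates $u(k+1)$ upward and $\mu k$ downward. Such a chain is reversible, so its upward jumps, which are the avalanches, have the law of the reversed end times. The thermal law is invariant under time reversal, which proves the claim.
\end{proof}

\subsection{Expected performance}

Table~\ref{tab} evaluates Eq.~\eqref{eq:simple} for neighbouring pixels with the peak area and cross-talk of Ref.~\cite{k1}. The dead time of 50 ns is an illustrative assumption.

\begin{table}[htbp]
\centering
\caption{\label{tab}Calculated live time for a $5\sigma$ HBT detection with two pixels, $A=135$ ps, $p=0.22\%$, $\tau_D=\tau_R=50$ ns and a negligible guard time.}
\begin{tabular}{cccc}
\hline
Rate per pixel & $H_{ab}$ (s$^{-1}$) & Cross-talk/HBT & Live time\\
\hline
5 MHz & 3400 & 6.5 & 170 s\\
2 MHz & 540 & 16 & 76 min\\
1 MHz & 135 & 33 & 18 h\\
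31 kHz & 0.13 & 1050 & $6\times10^{10}$ s\\
\hline
\end{tabular}
\end{table}

For a more realistic selection at 5 MHz, take $w=1$ ns, $\tau_X=3$ ns, $\tau_R=150$ ns and $n=9$, so that $\tau_G=13$ ns. Treating the pixels as independent to estimate the exposures gives $\pi_{\{a\}}=\pi_{\{b\}}\simeq0.064$ and $\pi_{\{a,b\}}\simeq0.21$. The live time rises to about 450 s. Here $\epsilon=0.01$ and $\delta\simeq2.7\times10^{-11}$. The cross-talk bias is then at most about 1 s$^{-1}$, while the uncorrected cross-talk is $2p\lambda=2.2\times10^4$ s$^{-1}$.

The method needs bright narrow-band light or a strong pair source. It is impractical at the 31 kHz of Ref.~\cite{k1} and for the small broadband peaks of Ref.~\cite{k3}. Where a delay line can be used, it is orders of magnitude faster. By Result~\ref{r3}, no unbiased analysis that covers the reference model can close this gap without further information.

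The assumptions must also be checked on a real device. We have not bounded the effects of lost stamps, of correlation or afterpulse tails beyond the chosen times, or of a recharging pixel changing its neighbour's efficiency. Slow intensity fluctuations violate (A1): a relative rms $\xi$ adds roughly $2\lambda\xi^2$ to $\hat h$, so the example requires $\xi\ll2\%$ within each analysed block. Result~\ref{r1} provides a test on the same data, since $\hat\Lambda_S$ must not depend on the ages of the pixels or on a further increase of the guard time.

\section{Conclusion}

Dead time makes cross-talk and two-photon interference distinguishable in a single run at one intensity, even when their coincidence peaks have the same position and shape. Under assumptions (A1)--(A4), the rates of first avalanches give the area of the interference peak with a cross-talk bias that is exponentially small in the guard time. This holds for any strength and range of the cross-talk. For sufficiently bright light, it removes the need for a delay line, pixel separation or reference measurement, and it applies to adjacent pixels within one beam.

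In the two-pixel reference model the estimator is asymptotically optimal, and the same run yields the cross-talk probability in each direction. Dead time also gives cross-talk a quadratic intensity term, which for neighbouring pixels can exceed the HBT signal. A direct test of the method would be to record a stable spectral line at megahertz rates with and without a fiber delay, and to compare the area of the delayed peak with Eq.~\eqref{eq:est} applied to the undelayed run.

\end{document}
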